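\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\range}{rg}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Blowup for the quadratic wave equation]{A Short Proof of Co-Dimension One
Stable Blowup for the Quadratic Wave Equation Beyond the Light Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Donninger, Glogi\'c, McNulty and Sch\"orkhuber proved that an explicit
self-similar blowup solution of the quadratic wave equation in seven space
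dimensions is conditionally stable in regions that come arbitrarily close to its
Cauchy horizon. We give a short proof of their theorem. The spectral problem is
solved by hand, with one elementary inequality in place of the quasi-solution
method. No equation is solved in hyperboloidal coordinates. Instead, we prove
stability in a cone twice as wide as the light cone and reach the remaining region
by applying finite-time Cauchy stability at each scale. As by-products, the
correction of the data is an explicit cutoff of the unstable mode, the
perturbation may be supported in a ball of any given radius, and convergence holds
pointwise with six derivatives.
\end{abstract}

\maketitle

\section{Introduction}

We consider real-valued radial solutions of the quadratic wave equation
\begin{equation}\label{qwe}
  \Box u:=(\partial_t^2-\Delta_x)u=u^2,\qquad (t,x)\in\R\times\R^7.
\end{equation}
The equation is invariant under $u\mapsto\sigma^2u(\sigma\,\cdot)$, and seven is
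the first dimension in which it is energy supercritical. Csobo, Glogi\'c and
Sch\"orkhuber \cite{CGS} discovered the self-similar solution
\[
  u_T^*(t,x)=\frac{1}{(T-t)^2}U\Big(\frac{|x|}{T-t}\Big),\qquad
  U(\rho)=\frac{24(21-5\rho^2)}{(3+5\rho^2)^2}.
\]
It is a rational function of $(t,x)$ whose only real singularity is $(T,0)$, so
one may ask whether it is stable outside the backward light cone of that point and
after time $T$. Chen, Donninger, Glogi\'c, McNulty and Sch\"orkhuber \cite{CDGMS}
showed that it is, once the data have been adjusted in one fixed direction. The
purpose of this paper is to prove their theorem by simpler means.

\subsection{Hyperboloidal Similarity Coordinates}
Convergence in \cite{CDGMS} is measured along the hyperboloids introduced by
Biernat, Donninger and Sch\"orkhuber \cite{BDS}. These are the level sets of $s$
in the coordinates
\[
  \eta_T(s,y):=\big(T+e^{-s}h(|y|),\,e^{-s}y\big),\qquad h(r):=\sqrt{2+r^2}-2,
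\]
where $(s,y)\in\R\times\R^7$. For $R\geq\frac12$ put
\[
  \Omega_{T,R}:=\big\{(t,x)\in\R\times\R^7:0\leq t<T+\tfrac{h(R)}{R}|x|\big\}.
\]
The slope $h(R)/R$ increases strictly with $R$, since $rh'(r)-h(r)>0$. It equals
$-1$ at $R=\frac12$ and tends to $1$ as $R\to\infty$. We need $\eta_T$ only to
state the result, and in the last paragraph of the proof.

\subsection{Statement of the Main Result}
Fix a real radial cutoff $\chi\in C_c^\infty(\B_3)$ with $\chi=1$ on $\B_2$, and set
\begin{equation}\label{Y}
  \mb Y(x)=\big(Y_1(x),Y_2(x)\big):=\chi(x)
  \left(\frac{1}{(3+5|x|^2)^{3}},\ \frac{18}{(3+5|x|^2)^{4}}\right).
\end{equation}

\begin{theorem}\label{main}
Let $R\geq\frac12$ and $r_0>0$. There are constants $\delta,M_0,\omega_0>0$ with
the following property. Let $f,g\in C^\infty(\R^7)$ be real, radial and supported
in $\B_{r_0}$, with
\[
  \eps:=\|(f,g)\|_{H^{10}(\R^7)\times H^9(\R^7)}\leq\frac{\delta}{M_0^2}.
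\]
Then there are $\alpha,T\in\R$ with $|\alpha|,|T-1|\leq\delta/M_0$ such that
Equation \eqref{qwe} has exactly one solution $u\in C^\infty(\Omega_{T,R})$ with
initial data
\begin{equation}\label{data}
  (u,\partial_tu)|_{t=0}=(u_1^*,\partial_tu_1^*)|_{t=0}+(f,g)+\alpha(Y_1,Y_2).
\end{equation}
This solution is radial, blows up at $(T,0)$, and satisfies
\begin{equation}\label{convergence}
\begin{split}
  e^{-2s}\|(u-u_T^*)\circ\eta_T(s,\cdot)\|_{H^6(\B_R)}&\leq\delta e^{-\omega_0s},\\
  e^{-2s}\|\partial_s[(u-u_T^*)\circ\eta_T](s,\cdot)\|_{H^5(\B_R)}
  &\leq\delta e^{-\omega_0s}
\end{split}
\end{equation}
for all $s\geq0$. Moreover, for $(t,x)\in\Omega_{T,R}$ and $|\gamma|\leq6$,
\begin{equation}\label{pointwise}
  |\partial_{t,x}^\gamma(u-u_T^*)(t,x)|\leq
  M_0\,\eps\,\big(|t-T|+|x|\big)^{\omega_0-2-|\gamma|}.
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.1]{CDGMS}, which gives \eqref{convergence} for some
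small $r_0$ and some pair $(Y_1,Y_2)$. No result of that paper is used below. The
following remarks describe what is different in the proof.

\begin{remark}
\textit{The spectral problem.} The main difficulty is to show that the linearized
operator has no eigenvalues with $\Re\lambda\geq0$ other than $1$ and $4$. From
\cite{CDGMS} we take the two eigenfunctions and the idea of removing them and
passing to a three-term recurrence. We derive all of this from the single identity
\eqref{Gab}. In \cite{CDGMS} the recurrence is then compared with a specially
tuned quasi-solution. That requires Poincar\'e's theorem, the
Phragm\'en--Lindel\"of principle, and sign checks for polynomials built from
expressions of degree up to twelve with twenty-digit coefficients. We show instead
that the recurrence is diagonally dominant after a rescaling, and that
$\lambda=0$ is the worst case. This is Lemma \ref{dominance}, whose proof takes
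half a page.
\end{remark}

\begin{remark}
\textit{The region beyond the light cone.} Away from any fixed neighborhood of
$(T,0)$, the region $\Omega_{T,R}$ is accessible to the standard small data
theory. By self-similarity, the same is true at distance $\sigma$ from $(T,0)$,
with constants independent of $\sigma$, provided that we control the solution at
time $T-\sigma$ on the ball of radius $2\sigma$. It therefore suffices to work in
the usual flat similarity coordinates on $\B_2$. There the free evolution is
explicit, and the generation theorem on hyperboloids from \cite{DO1} is not needed.
\end{remark}

\begin{remark}
\textit{The adjustment terms.} The choice \eqref{Y} is considered in
\cite[Section 5.1]{CDGMS} and set aside, because it is hard to control on an
initial hyperboloid. The pair $(Y_1,Y_2)$ is constructed there by solving the
linearized equation in two coordinate systems and evaluating a Riesz projection.
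Our initial slice is flat, and on it $\mb Y$ \emph{is} the unstable eigenvector, so
this construction disappears.
\end{remark}

\subsection{Further results and discussion of related work}
The reduction of mode stability to the radius of convergence of a power series is
due to Bizo\'n \cite{Biz}. It was combined with supersymmetric (Darboux) removal
of eigenvalues and with quasi-solutions in \cite{CDGH,CDG}. See \cite{Don} for a
survey, and \cite{DM} for a recent application of that method. The induction in
Lemma \ref{dominance} is the classical argument behind the
\'Sleszy\'nski--Pringsheim criterion for continued fractions, see \cite{LW}. Our
contribution is the rescaling and the inequality that make it apply in the whole
closed half-plane.

Sections \ref{sec:sim} and \ref{sec:nonlinear} follow the established scheme of
Donninger and Sch\"orkhuber \cite{DS}, in the form used by Glogi\'c and
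Sch\"orkhuber \cite{GS} for a genuine instability. Writing the free flow as a
rescaled wave propagator is also a known device, see \cite{Don,Glo}.

Two later works on other equations offer different routes past the light cone.
Donninger and Ostermann \cite{DO2} use curved slices that are flat near the
origin. This removes the preparation of hyperboloidal data and allows arbitrary
compact supports, but requires a generation theorem for such slices. Kadar and
Kehrberger \cite{KK} separate the interior problem from the exterior one, as we
do. Under regularity assumptions along the light cone, they reach the Cauchy
horizon itself by means of a scattering theory. For the smaller regions
$\Omega_{T,R}$, Gr\"onwall's inequality and scaling are enough. Neither work
treats the spectral problem for $u_T^*$, and we know of no earlier proof of
\cite[Theorem 1.1]{CDGMS} other than the original one.

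\subsection{Notation and Conventions}
We write $\B_r$ for the open ball of radius $r$ about $0\in\R^7$, identify radial
functions with their profiles, and set $u[t]:=(u(t,\cdot),\partial_tu(t,\cdot))$.
Implicit constants may depend on $R$, $r_0$ and Sobolev indices.

We call a relatively open set $\mc O\subset[t_0,\infty)\times\R^7$ a \emph{causal
region over $t_0$} if, together with any point $(t,x)$, it contains the cone
$\{(t',x'):t_0\leq t'\leq t-|x-x'|\}$. The sets $\{t_0\leq t<c+q|x|\}$ with
$|q|\leq1$ are examples, and the class is closed under unions and finite
intersections. By the energy inequality in cones, a smooth solution of
\eqref{qwe} on $\mc O$ is determined by its data on the base
$\mc O\cap\{t=t_0\}$. Hence solutions on several causal regions over $t_0$ with
common data patch together to a solution on the union. Initial conditions are
always understood on the base.

\subsection{Function spaces}
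For integers $k\geq5$ we use the complex Hilbert spaces
\[
  \mc H^k:=H^k_{\rm rad}(\B_2)\times H^{k-1}_{\rm rad}(\B_2),\qquad
  \mc H:=\mc H^{10},\qquad\|\cdot\|:=\|\cdot\|_{\mc H}.
\]
Recall that for $j\geq4$ the space $H^j$, on $\B_2$ or on $\R^7$, is an algebra and
embeds into the bounded continuous functions. We fix an extension operator $\mb E$
from $\B_2$ to $\R^7$ that is bounded in every $H^j$, preserves real functions and
produces compact supports \cite[Chapter VI]{Stein}. The scaling acts on pairs by
\[
  \mb D_\sigma(f_1,f_2):=\big(\sigma^2f_1(\sigma\,\cdot),\,
  \sigma^3f_2(\sigma\,\cdot)\big).
\]

\subsection{Short overview of the paper}
Section \ref{sec:sim} sets up the evolution in the cone $|x|<2(T-t)$. Section
\ref{sec:linear} solves the spectral problem. In Section \ref{sec:nonlinear} we
choose $\alpha$ and $T$ and prove stability in this cone. Section
\ref{sec:exterior} extends the solution to $\Omega_{T,R}$.

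\section{The Wave Equation in Similarity Coordinates}\label{sec:sim}

\subsection{Free Wave Evolution}
Let $\mb W(t)$ be the free wave group on $H^k(\R^7)\times H^{k-1}(\R^7)$. For
$\tau\geq0$ define
\[
  \mb S_0(\tau)\mb f:=\big(\mb D_\sigma\mb W(1-\sigma)\mb E\mb f\big)\big|_{\B_2},
  \qquad\sigma=e^{-\tau}.
\]

\begin{lemma}\label{free}
For $k\geq6$, $\mb S_0$ is a strongly continuous semigroup on $\mc H^k$ with
$\|\mb S_0(\tau)\|_{\mc H^k\to\mc H^k}\lesssim e^{-2\tau}$. The domain of its
generator contains $\mc H^{k+1}$, and the generator acts by
\[
  \mb L_0\mb f=\big(f_2-\xi\cdot\nabla f_1-2f_1,\
  \Delta f_1-\xi\cdot\nabla f_2-3f_2\big).
\]
\end{lemma}

\begin{proof}
A free wave on $\B_{2\sigma}$ at time $1-\sigma$ depends only on its data in
$\B_{1+\sigma}\subset\B_2$. So $\mb S_0(\tau)\mb f$ is independent of the extension
and is radial, and the semigroup law follows from
$\mb W(t)\mb D_\sigma=\mb D_\sigma\mb W(\sigma t)$. Strong continuity is inherited
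from $\mb W$ and the dilations. For $j\geq4$ and $0<\sigma\leq1$,
\[
  \|v(\sigma\,\cdot)\|_{H^j(\B_2)}\lesssim\|v\|_{L^\infty(\R^7)}
  +\sigma^{j-\frac72}\|\nabla^jv\|_{L^2(\R^7)}\lesssim\|v\|_{H^j(\R^7)}.
\]
As $\mb W(t)$ is uniformly bounded for $t\in[0,1]$, the decay comes from the
factors $\sigma^2,\sigma^3$ in $\mb D_\sigma$. Finally, for $\mb f\in\mc H^{j+1}$,
$j\geq5$, the orbit is differentiable in $\mc H^j$, with derivative $\mb L_0\mb f$
at $\tau=0$. Taking $j=k$ and $j=k-1$ gives the claims about the generator.
\end{proof}

\subsection{The Quadratic Wave Equation in Similarity Coordinates}
The coordinates $\tau=\log\frac{T}{T-t}$, $\xi=\frac{x}{T-t}$ map the causal region
\[
  \mc K_T:=\{(t,x):0\leq t<T-\tfrac12|x|\}
\]
onto $[0,\infty)\times\B_2$. In terms of
\begin{equation}\label{Phi}
  \Phi(\tau):=\mb D_{T-t}\big((u-u_T^*)[t]\big)\big|_{\B_2},
\end{equation}
Equation \eqref{qwe} on $\mc K_T$ is equivalent to
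\begin{equation}\label{evolution}
  \partial_\tau\Phi=\mb L\Phi+\mb N(\Phi),\qquad\mb L:=\mb L_0+\mb L',
\end{equation}
where $\mb L'\mb f:=(0,2Uf_1)$ and $\mb N(\mb f):=(0,f_1^2)$. Both $\mb L'$ and
$\mb N$ map $\mc H^k$ continuously into $\mc H^{k+1}$. In particular, $\mb L'$ is
compact on $\mc H$.

\section{Linear Stability Analysis}\label{sec:linear}

\subsection{Well-Posedness of the Linearized Evolution}\label{sec:qc}
We use the following textbook result on quasi-compact semigroups
\cite[Theorem III.1.3 and Section V.3]{EN}.

\smallskip
\emph{Let $\mb L_0$ generate an exponentially decaying strongly continuous
semigroup on a complex Banach space, and let $\mb L'$ be compact. Then
$\mb L=\mb L_0+\mb L'$ generates a strongly continuous semigroup $\mb S$. The
spectrum of $\mb L$ in $\{\Re\lambda\geq0\}$ consists of finitely many isolated
eigenvalues of finite algebraic multiplicity. If $\mb P$ is the sum of their Riesz
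projections, then for some $\omega_0>0$,}
\begin{equation}\label{decay}
  \|\mb S(\tau)(\mb I-\mb P)\|\lesssim e^{-\omega_0\tau},\qquad\tau\geq0.
\end{equation}

By Lemma \ref{free}, this applies to our operator on $\mc H$. It remains to find
$\mb P$.

\subsection{Spectral Analysis}
Let $r=|x|$. The two unstable modes found in \cite{CDGMS} are
\[
  F_1:=-\partial_Tu_T^*\big|_{T=1}
  =\frac{432(1-t)\big(7(1-t)^2-15r^2\big)}{\big(3(1-t)^2+5r^2\big)^3},\qquad
  F_4:=\frac{1}{\big(3(1-t)^2+5r^2\big)^3}.
\]
We put $\mb e_j:=F_j[0]|_{\B_2}$ and note that $\mb Y=\chi F_4[0]$.

\begin{proposition}\label{spectrum}
The eigenvalues of $\mb L$ with $\Re\lambda\geq0$ are $1$ and $4$. They are
algebraically simple, with eigenvectors $\mb e_1$ and $\mb e_4$.
\end{proposition}

We first prove the estimate on which the proposition rests.

\begin{lemma}\label{dominance}
Let $\Re\lambda\geq0$. Suppose that $c_{-1}=0$, $c_0\neq0$, and that for all
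$n\geq0$
\begin{equation}\label{recurrence}
  16(n+1)(2n+11)\,c_{n+1}=Q_nc_n-5m(m+6)\,c_{n-1},
\end{equation}
where $m:=\lambda+2n$ and $Q_n:=(m+4)(3m+20n+70)-176$. Then the radius of
convergence of $\sum c_n\zeta^n$ is at most $\frac43$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{key}
  |Q_n|\geq12(n+4)|m+2|+B_n|m+6|,\qquad B_n:=\frac{20n(2n+9)}{3(n+3)}.
\end{equation}
Put $\theta:=(2n+2)\Re\frac1{m+2}$ and $\ell:=\frac{n+3}{n+1}$. Since
$\Re(m+2)\geq2n+2$, we have $0<\theta\leq1$ and $|m+2|^{-2}\leq\theta(2n+2)^{-2}$.
Therefore
\[
  \Big|\frac{m+6}{m+2}\Big|^2=1+8\Re\frac1{m+2}+\frac{16}{|m+2|^2}
  \leq1+(\ell^2-1)\theta.
\]
Write $Q_n=(m+2)(3m+20n+76)+40n-48$ and bound the modulus of $Q_n/(m+2)$ from
below by its real part. This gives
\[
  \frac{|Q_n|-B_n|m+6|}{|m+2|}\geq
  26n+76+\frac{20n-24}{n+1}\,\theta-B_n\sqrt{1+(\ell^2-1)\theta}.
\]
The right-hand side decreases in $\theta\in[0,1]$. Indeed, $B_n\geq10n$ and
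$\frac{n(n+2)}{n+3}\geq n-1$, so its derivative is at most
\[
  \frac{20n-24}{n+1}-B_n\frac{\ell^2-1}{2\ell}
  =\frac1{n+1}\Big(20n-24-2B_n\frac{n+2}{n+3}\Big)<0.
\]
Its value at $\theta=1$ is
\[
  26n+76-\frac{40n^2+120n+72}{3(n+1)}\geq26n+76-\frac{40}{3}(n+2)\geq12(n+4).
\]
This proves \eqref{key}. We now show by induction that
\begin{equation}\label{induction}
  16(n+1)(2n+11)|c_{n+1}|\geq12(n+4)|m+2|\,|c_n|.
\end{equation}
By \eqref{recurrence} and \eqref{key}, it suffices to know that
$5|m|\,|c_{n-1}|\leq B_n|c_n|$. For $n=0$ this is trivial, and for $n\geq1$ it is
exactly \eqref{induction} at the index $n-1$.

Since $|m+2|\geq2n+2$, we obtain $|c_{n+1}|\geq\frac{3(n+4)}{2(2n+11)}|c_n|$, and
the factor tends to $\frac34$.
\end{proof}

All the algebra that leads to \eqref{recurrence} is contained in one formula. For
$z>0$ and complex $a,b$, set
\[
  p:=3+8\sinh^2z,\qquad\zeta:=1-\frac3p\in(0,1),\qquad
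  G_{a,b}:=(\sinh z)^a\,p^{-b}.
\]
From $(p')^2=4(p-3)(p+5)$, $p''=4(p+1)$ and $p'\coth z=2(p+5)$ we get
\begin{equation}\label{Gab}
  \frac{G_{a,b}''}{G_{a,b}}=(a-2b)^2+W_{a,b},\qquad
  W_{a,b}:=\frac{8a(a-1)}{p-3}+\frac{4b(2b+1-5a)}{p}-\frac{60b(b+1)}{p^2}.
\end{equation}
In terms of $\zeta$,
\begin{equation}\label{Wzeta}
  p\,W_{a,b}=8a(a-1)\zeta^{-1}-4b(3b+5a+4)+20b(b+1)\zeta.
\end{equation}
In particular,
\begin{equation}\label{values}
  pW_{-3,-3}=pW_{4,2}=96\zeta^{-1}-240+120\zeta,\qquad
  pW_{-4,-2}=160\zeta^{-1}-176+40\zeta.
\end{equation}

\begin{proof}[Proof of Proposition \ref{spectrum}]
\textit{Step 1: Reduction to a Schr\"odinger equation.} Take $T=1$ and
$\rho=|\xi|$. A solution $\Phi=(\phi_1,\phi_2)$ of $\partial_\tau\Phi=\mb L\Phi$
corresponds to the solution $w=e^{2\tau}\phi_1$ of $\Box w=2u_1^*w$. Inside the
light cone write $(1-t,r)=e^{-\varsigma}(\cosh z,\sinh z)$, so that $\rho=\tanh z$
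and $\tau=\varsigma-\log\cosh z$. The function
$\Psi:=r^3w=e^{-\tau}\rho^3\phi_1$ satisfies
$(\partial_t^2-\partial_r^2+6r^{-2}-2u_1^*)\Psi=0$. Moreover,
$\partial_t^2-\partial_r^2=e^{2\varsigma}(\partial_\varsigma^2-\partial_z^2)$ and
\[
  e^{-2\varsigma}\big(6r^{-2}-2u_1^*\big)
  =\frac{48}{p-3}-\frac{48(2p+15)}{p^2}=W_{3,3}.
\]
Hence the linearized equation becomes
\begin{equation}\label{1d}
  \partial_\varsigma^2\Psi=\partial_z^2\Psi-W_{3,3}\Psi.
\end{equation}
For $\phi_1=e^{\lambda\tau}\varphi(\rho)$ and $\kappa:=\lambda-1$ we have
$\Psi=e^{\kappa\varsigma}\psi(z)$, and \eqref{1d} reads
\begin{equation}\label{schr}
  \psi''=(W_{3,3}+\kappa^2)\psi,\qquad\psi:=\rho^3(\cosh z)^{-\kappa}\varphi(\rho).
\end{equation}
By \eqref{Gab}, $\psi=G_{3,3}$ is a solution for $\kappa=3$, and it corresponds to
$w=F_4$. So $F_4$ solves the linearized equation inside the light cone and, being
rational, everywhere. So does $F_1$, by time translation invariance. As $F_j$ is
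homogeneous of degree $-2-j$ in $(1-t,x)$, it follows that $\mb L\mb e_j=j\mb e_j$.

Now let $\mb f=(\varphi,f_2)$ be any eigenvector with $\Re\lambda\geq0$. Then
$\varphi\in C^2[0,2]$, $f_2=(\lambda+2)\varphi+\rho\varphi'$, and
\[
  (1-\rho^2)\varphi''+\Big(\frac6\rho-2(\lambda+3)\rho\Big)\varphi'
  -(\lambda+2)(\lambda+3)\varphi+2U\varphi=0.
\]
The Frobenius indices at $\rho=0$ are $0$ and $-5$, so $\varphi$ is analytic there.
At $\rho=1$ they are $0$ and $1-\lambda$, and both have real part at most one.
Hence, on either side of $\rho=1$, a solution that is not analytic at $1$ has an
unbounded second derivative, while an analytic one is determined by $\varphi(1)$
and $\varphi'(1)$. Thus $\varphi$ is analytic on $[0,2)$ and determined by
$\varphi(0)$. In particular, the eigenspace is one-dimensional.

The associated solution $\psi$ of \eqref{schr} is non-zero, is $z^3$ times an
analytic function near $z=0$, and is \emph{outgoing}. By this we mean that
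$e^{\kappa z}\psi$ is an analytic function of $e^{-2z}$ near $e^{-2z}=0$.

\smallskip
\textit{Step 2: Supersymmetric removal.} Let $\Gamma:=G_{a,b}'/G_{a,b}$ and
$A_{a,b}:=\partial_z-\Gamma$. Since $1/G_{a,b}=G_{-a,-b}$, formula \eqref{Gab}
gives
\begin{align*}
  (\partial_z+\Gamma)(\partial_z-\Gamma)&=\partial_z^2-W_{a,b}-(a-2b)^2,\\
  (\partial_z-\Gamma)(\partial_z+\Gamma)&=\partial_z^2-W_{-a,-b}-(a-2b)^2.
\end{align*}
So $A_{a,b}$ maps solutions of $\psi''=(W_{a,b}+\kappa^2)\psi$ to solutions of the
same equation with $W_{-a,-b}$ in place of $W_{a,b}$. It does so injectively unless
$\kappa^2=(a-2b)^2$. It preserves the outgoing property, because $\Gamma$ is
analytic in $e^{-2z}$ near $0$. It lowers the order of vanishing at $z=0$ by at most
one, because $\Gamma$ has at most a simple pole there.

Suppose that $\lambda\notin\{1,4\}$. As $\Re\kappa\geq-1$, this means
$\kappa^2\notin\{0,9\}$. Since $W_{-3,-3}=W_{4,2}$, the function
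$\hat\psi:=A_{4,2}A_{3,3}\psi$ is a non-zero outgoing solution of
\begin{equation}\label{susy}
  \hat\psi''=(W_{-4,-2}+\kappa^2)\hat\psi
\end{equation}
that is bounded near $z=0$. The potential is even with leading term $20z^{-2}$, so
the indices at $z=0$ are $5$ and $-4$. Hence $z^{-5}\hat\psi$ is even, analytic and
non-zero at $z=0$.

\smallskip
\textit{Step 3: The recurrence.} Put $b:=(\lambda+4)/2$, so that $5-2b=-\kappa$,
and write
\[
  \hat\psi=G_{5,b}\,H(\zeta),\qquad H(\zeta)=\sum_{n\geq0}c_n\zeta^n.
\]
The variable $\zeta$ is an analytic local coordinate in $z^2$ near $z=0$, and
$1-\zeta$ is one in $e^{-2z}$ near $z=\infty$. By Step 2, $H$ is therefore analytic
on $[0,1]$ and $c_0\neq0$. We have
\[
  (\partial_z\zeta)^2=\tfrac43\zeta(1-\zeta)^2(8-5\zeta),\qquad
  G_{5,b}=\mathrm{const}\cdot\zeta^{\frac52}(1-\zeta)^{b-\frac52}.
\]
So \eqref{susy} is a linear equation for $H$ whose only finite singular points are
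$0$, $1$ and $\frac85$. Being analytic in a neighborhood of $[0,1]$, $H$ extends
holomorphically to the disc $|\zeta|<\frac85$.

On the other hand, $\zeta^nG_{5,b}=8^nG_{5+2n,b+n}$. With $m=\lambda+2n=2(b+n)-4$,
formulas \eqref{Gab}--\eqref{values} give
\begin{align*}
  \frac{p\,(\partial_z^2-\kappa^2-W_{-4,-2})(\zeta^nG_{5,b})}{\zeta^nG_{5,b}}
  &=p\,(W_{5+2n,b+n}-W_{-4,-2})\\
  &=16n(2n+9)\zeta^{-1}-Q_n+5(m+2)(m+8)\zeta.
\end{align*}
Comparing powers of $\zeta$ in \eqref{susy} yields \eqref{recurrence}. By Lemma
\ref{dominance}, the series for $H$ has radius of convergence at most
$\frac43<\frac85$. This contradiction shows that $\lambda\in\{1,4\}$.

\smallskip
\textit{Step 4: Algebraic simplicity.} Let $\lambda\in\{1,4\}$, and let $\varphi$
and $\psi$ belong to $\mb e_\lambda$. Suppose that
$(\mb L-\lambda)\tilde{\mb f}=\mb e_\lambda$, and let $\tilde\varphi\in C^2[0,2]$
be the first component of $\tilde{\mb f}$. Then
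$e^{\lambda\tau}(\tilde{\mb f}+\tau\mb e_\lambda)$ solves the linearized equation.
It corresponds to $\Psi=e^{\kappa\varsigma}(\tilde\psi+\varsigma\psi)$ with
$\tilde\psi=\rho^3(\cosh z)^{-\kappa}(\tilde\varphi-\varphi\log\cosh z)$. By
\eqref{1d}, $\tilde\psi''=(W_{3,3}+\kappa^2)\tilde\psi+2\kappa\psi$. So the
Wronskian
\[
  \psi\tilde\psi'-\psi'\tilde\psi=\rho^6(\cosh z)^{-2\kappa}
  \big[(1-\rho^2)(\varphi\,\partial_\rho\tilde\varphi
  -\tilde\varphi\,\partial_\rho\varphi)-\rho\varphi^2\big]
\]
has $z$-derivative $2\kappa\psi^2$. Integrating over $(0,\infty)$ gives
$\int_0^\infty\psi^2\,dz=0$ if $\kappa=3$, and $\varphi(1)^2=0$ if $\kappa=0$. Both
are false, since $\psi=G_{3,3}>0$ in the first case and $\varphi(1)=-\frac{27}4$ in
the second.
\end{proof}

\subsection{Decay of the Linearized Flow}
By Proposition \ref{spectrum}, the projection in \eqref{decay} is
$\mb P=\mb P_1+\mb P_4$, where $\mb P_j$ projects onto the span of $\mb e_j$ and
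$\mb S(\tau)\mb P_j=e^{j\tau}\mb P_j$. Since $\mb L$ commutes with complex
conjugation, so do $\mb S(\tau)$ and $\mb P_j$. From now on all functions are real,
and $\omega_0$ is the constant in \eqref{decay}.

\section{Nonlinear Stability Analysis}\label{sec:nonlinear}

\subsection{Well-Posedness and Decay of the Nonlinear Evolution}
We construct decaying solutions of \eqref{evolution} by the Lyapunov--Perron
method.

\begin{lemma}\label{LP}
For every small $\mb v\in\mc H$ there is a solution
$\Phi_{\mb v}\in C([0,\infty),\mc H)$ of
\begin{equation}\label{duhamel}
  \Phi(\tau)=\mb S(\tau)\Phi(0)+\int_0^\tau\mb S(\tau-\tau')\mb N(\Phi(\tau'))\,d\tau'
\end{equation}
with $\|\Phi_{\mb v}(\tau)\|\lesssim e^{-\omega_0\tau}\|\mb v\|$ and
$\Phi_{\mb v}(0)=(\mb I-\mb P)\mb v+\mb C(\mb v)$. Here
$\mb C(\mb v)\in\range\mb P$ depends continuously on $\mb v$, and
$\|\mb C(\mb v)\|\lesssim\|\mb v\|^2$.
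\end{lemma}

\begin{proof}
Let $\mc X$ be the space of $\Phi\in C([0,\infty),\mc H)$ for which
$\|\Phi\|_{\mc X}:=\sup_\tau e^{\omega_0\tau}\|\Phi(\tau)\|$ is finite, and define
\begin{align*}
  \mb K_{\mb v}(\Phi)(\tau):={}&\mb S(\tau)(\mb I-\mb P)\mb v
  +\int_0^\tau\mb S(\tau-\tau')(\mb I-\mb P)\mb N(\Phi(\tau'))\,d\tau'\\
  &-\sum_{j\in\{1,4\}}\int_\tau^\infty e^{j(\tau-\tau')}
  \mb P_j\mb N(\Phi(\tau'))\,d\tau'.
\end{align*}
By \eqref{decay} and the algebra property,
\[
  \|\mb K_{\mb v}(\Phi)-\mb K_{\tilde{\mb v}}(\tilde\Phi)\|_{\mc X}
  \leq C\|\mb v-\tilde{\mb v}\|
  +C\big(\|\Phi\|_{\mc X}+\|\tilde\Phi\|_{\mc X}\big)\|\Phi-\tilde\Phi\|_{\mc X}.
\]
Also $\mb K_{\mb 0}(0)=0$. So for $\|\mb v\|\leq1/(8C^2)$, the map $\mb K_{\mb v}$
is a contraction of the closed ball of radius $1/(4C)$ in $\mc X$. Its fixed point
$\Phi_{\mb v}$ is Lipschitz in $\mb v$ and vanishes for $\mb v=\mb 0$. Writing
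$\int_\tau^\infty=\int_0^\infty-\int_0^\tau$ gives \eqref{duhamel} and the remaining
claims, with
$\mb C(\mb v)=-\sum_j\int_0^\infty e^{-j\tau'}\mb P_j\mb N(\Phi_{\mb v}(\tau'))\,d\tau'$.
\end{proof}

\subsection{Evolution of Physical Initial Data}
The two parameters $\alpha$ and $T$ now compensate for the two instabilities.

\begin{proposition}\label{cone}
Let $(f,g)$ and $\eps$ be as in Theorem \ref{main}, with $\eps$ sufficiently small.
Then there are $\alpha,T$ with $|\alpha|+|T-1|\lesssim\eps$ and a solution
$u\in C^\infty(\mc K_T)$ of \eqref{qwe}, \eqref{data}. The function $\Phi$ in
\eqref{Phi} satisfies
\[
  \Phi(\tau)\in C^\infty(\overline{\B_2})^2,\qquad
  \|\Phi(\tau)\|\lesssim\eps e^{-\omega_0\tau},\qquad\tau\geq0.
\]
\end{proposition}

\begin{proof}
Write $T=1+\beta$. By scaling, $\mb D_Tu_T^*[0]=u_1^*[0]$ and
$\mb D_Tu_1^*[0]=u_{1/T}^*[0]$. So \eqref{data} means that $\Phi(0)$ equals
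\[
  \mb v=\mb v(\alpha,\beta):=\big(u_{1/T}^*[0]-u_1^*[0]+\mb D_T(f,g)
  +\alpha\mb D_T\mb Y\big)\big|_{\B_2}.
\]
This depends continuously on small $(\alpha,\beta)$. Since
$\mb Y|_{\B_2}=\mb e_4$, Taylor's formula gives
\[
  \mb v=\alpha\mb e_4+\beta\mb e_1+O(\eps+\alpha^2+\beta^2)\quad\text{in }\mc H.
\]
Identify $\range\mb P$ with $\R^2$ by means of the basis $(\mb e_4,\mb e_1)$. The
continuous map
\[
  (\alpha,\beta)\mapsto(\alpha,\beta)-\mb P\mb v+\mb C(\mb v)
\]
is then bounded by $C(\eps+\alpha^2+\beta^2)$. For small $\eps$ it maps the closed
disc of radius $2C\eps$ into itself, so it has a fixed point by Brouwer's theorem.
At this point $\mb P\mb v=\mb C(\mb v)$. Hence $\Phi:=\Phi_{\mb v}$ satisfies
$\Phi(0)=\mb v$ and $\|\Phi(\tau)\|\lesssim\eps e^{-\omega_0\tau}$.

It remains to check smoothness. Since $\mb L'$ is bounded, \eqref{duhamel} is
equivalent to
\[
  \Phi(\tau)=\mb S_0(\tau)\mb v+\int_0^\tau\mb S_0(\tau-\tau')
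  \big[\mb L'\Phi(\tau')+\mb N(\Phi(\tau'))\big]d\tau'.
\]
Here $\mb v$ is smooth, and the bracket gains one derivative. By Lemma \ref{free}
and induction, $\Phi\in C([0,\infty),\mc H^k)$ for every $k$. We may therefore
differentiate in $\tau$. Thus $\Phi$ solves \eqref{evolution} classically, and the
equation shows that it is smooth in $(\tau,\xi)$. Now define $u$ by \eqref{Phi}.
\end{proof}

\section{Evolution Beyond the Light Cone}\label{sec:exterior}

We may assume that $r_0\geq3$, so that $\mb Y$ is supported in $\B_{r_0}$ as well.
Set
\[
  q:=\max\Big\{\frac{h(R)}{R},0\Big\}\in[0,1),\qquad\mu:=\frac{1-q}{8},\qquad
  t_*:=\frac{2+r_0}{1-q}.
\]

\subsection{Cauchy Stability at Unit Scale}
The causal region
\[
  \mc D:=\{(t,x):0\leq t<t_*,\ t<1-\mu+|x|\}
\]
has finite height and positive distance from the singularity of $u_1^*$.

\begin{lemma}\label{cauchy}
Let $\mb g\in C_c^\infty(\R^7)^2$ have sufficiently small norm $E_0$ in
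$H^{10}\times H^9$. Then \eqref{qwe} has a solution $u_1^*+v\in C^\infty(\mc D)$
with $v[0]=\mb g$ and $\sup_{\mc D}|\partial^\gamma v|\lesssim E_0$ for
$|\gamma|\leq6$.
\end{lemma}

\begin{proof}
Cut off $2u_1^*$ near $(1,0)$ to obtain a smooth function $V$ that equals $2u_1^*$
on $\mc D$ and is bounded together with all its derivatives. We solve
$\Box v=Vv+v^2$, $v[0]=\mb g$, on $[0,t_*]\times\R^7$. Since $H^{10}$ is an algebra,
this problem is locally well-posed in $H^{10}\times H^9$, and
$E(t):=\|v[t]\|_{H^{10}\times H^9}$ obeys
\[
  E(t)\lesssim E_0+\int_0^t\big(E(t')+E(t')^2\big)dt'.
\]
For small $E_0$, Gr\"onwall's inequality and continuity show that $v$ exists on
$[0,t_*]$ with $E(t)\lesssim E_0$. As in Proposition \ref{cone}, Duhamel's formula
gains one derivative at a time, so $v$ is smooth. Differentiating the equation in
$t$ gives $\|\partial_t^jv(t,\cdot)\|_{H^{10-j}}\lesssim E_0$ for $j\leq6$. The
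embedding $H^4(\R^7)\subset L^\infty(\R^7)$ completes the proof.
\end{proof}

\subsection{Proof of the Main Result}
Let $\eps$ be small, and take $\alpha$, $T$, $u$ and $\Phi$ from Proposition
\ref{cone}. Put
\[
  \Omega:=\{0\leq t<T+q|x|\}\supset\Omega_{T,R},\qquad d=d(t,x):=|t-T|+|x|.
\]
On $\Omega$ we have $d>0$ and
\begin{equation}\label{geometry}
  |x|-(t-T)\geq4\mu d.
\end{equation}
Indeed, for $t\leq T$ the left-hand side equals $d$. For $t>T$ it exceeds
$(1-q)|x|$, while $d\leq2|x|$.

We shall cover $\Omega$ by causal regions over $0$, each of which carries a smooth
solution of \eqref{qwe} with the data \eqref{data}. These solutions patch together
to one solution, again called $u$. At the same time we show that
\begin{equation}\label{goal}
  |\partial^\gamma(u-u_T^*)|\lesssim\eps\,d^{\,\omega_0-2-|\gamma|}
  \quad\text{on }\Omega,\qquad|\gamma|\leq6.
\end{equation}

\smallskip
\textit{Step 1: Points with $d\leq T/2$.} For $0<\sigma\leq T$, apply Lemma
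\ref{cauchy} to $\mb g=\mb E\Phi(\log(T/\sigma))$, whose norm is
$O(\eps\sigma^{\omega_0})$. Call the result $v_\sigma$. By scaling and translation,
\[
  u_\sigma(t,x):=u_T^*(t,x)+\sigma^{-2}v_\sigma\Big(1+\frac{t-T}{\sigma},
  \frac{x}{\sigma}\Big)
\]
solves \eqref{qwe} on
\[
  \mc D_\sigma:=\big\{(t,x):-\sigma\leq t-T<\min(|x|-\mu\sigma,\ \sigma-|x|)\big\}.
\]
This is a causal region over $T-\sigma$. Its base
$\{T-\sigma\}\times\B_{2\sigma}$ is a time slice of $\mc K_T$, and on this slice
$u_\sigma$ and $u$ have the same data by \eqref{Phi}. So they agree on
$\mc D_\sigma\cap\mc K_T$ and define a solution on $\mc K_T\cup\mc D_\sigma$, which
is a causal region over $0$.

Given $(t,x)\in\Omega$ with $d\leq T/2$, choose $\sigma=2d$. By \eqref{geometry},
the point lies in the interior of $\mc D_\sigma$. The bound on $v_\sigma$ then gives
\eqref{goal} at this point.

\smallskip
\textit{Step 2: Points with $d\geq T/2$.} Apply Lemma \ref{cauchy} to
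$\mb g=(f,g)+\alpha\mb Y$, whose norm is $O(\eps)$. This gives a solution $u_1^*+v$
on $\mc D$ with the data \eqref{data}. On the causal region
$\mc E:=\{0\leq t<|x|-r_0\}$, the function $u_1^*$ itself is a solution with these
data.

Let $(t,x)\in\Omega\setminus\mc E$ with $d\geq T/2$. Then $t<T+q(t+r_0)$, so
$t<t_*$ and $d\lesssim1$. By \eqref{geometry},
$|x|-(t-1)\geq2\mu T-|T-1|>\mu$ for small $\eps$. Hence $(t,x)\in\mc D$, and the
covering of $\Omega$ is complete.

For the estimate, $u-u_1^*$ vanishes on $\mc E$, and at the remaining points its
derivatives of order at most six are $O(\eps)$. Furthermore, $\partial_Tu_T^*$ is
homogeneous of degree $-3$ in $(t-T,x)$. So the mean value theorem gives
$|\partial^\gamma(u_1^*-u_T^*)|\lesssim\eps d^{-3-|\gamma|}$ for $d\geq T/2$. This
proves \eqref{goal}.

\smallskip
\textit{Step 3: Conclusion.} Since $\Omega_{T,R}$ is a causal region, the solution
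is unique there, and hence radial. It blows up at $(T,0)$, because \eqref{goal}
gives $(T-t)^2u(t,0)\to U(0)=56$ as $t\uparrow T$.

Let $s\geq0$ and $y\in\B_R$. Since $h\geq\sqrt2-2>-T$ and $h(r)/r$ is increasing,
we have $\eta_T(s,y)\in\Omega_{T,R}$. At this point $d=e^{-s}(|h(|y|)|+|y|)$ is
comparable to $e^{-s}$, and every derivative of $\eta_T$ of positive order is
$O(e^{-s})$. The chain rule and \eqref{goal} yield
\[
  \big|\partial_{s,y}^\gamma[(u-u_T^*)\circ\eta_T](s,y)\big|
  \lesssim\eps e^{(2-\omega_0)s},\qquad|\gamma|\leq6.
\]
So both left-hand sides in \eqref{convergence} are $O(\eps e^{-\omega_0s})$. Take
$M_0\geq1$ larger than the implicit constants in these two bounds, in \eqref{goal}
and in Proposition \ref{cone}. Take $\delta$ so small that all of the above applies
for $\eps\leq\delta$. Then $\eps\leq\delta/M_0^2$ implies
$M_0\eps\leq\delta/M_0\leq\delta$, and Theorem \ref{main} follows.\qed

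\end{document}
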